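\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\title[Amenability in the uniform $2$-norm]{Amenability for unitary groups of
$\mathrm{C}^*$-algebras with hyperfinite traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
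\begin{abstract}
We show that the unitary group of a unital $\Cs$-algebra is amenable in the
uniform $2$-norm topology exactly when all of its tracial GNS representations
are hyperfinite. The trace simplex is arbitrary, and no regularity property
such as $\cZ$-stability or uniform property $\Gamma$ is assumed. This settles
the implication left open by Ozawa and determines the $\Cs$-algebras whose
unitary groups are skew-amenable in the weak topology. We also show that the
component group of the unitary group of any unital $\Cs$-algebra is locally
solvable up to unitaries of uniformly small rank.
\end{abstract}
\maketitle

\section{Introduction}
A von Neumann algebra is hyperfinite precisely when its unitary group is
amenable in the ultraweak topology (\cite{connes,elliott,delaharpe}). Likewise,
a unital $\Cs$-algebra $A$ is nuclear precisely when its unitary group $\cU(A)$
is amenable in the weak topology (\cite{paterson}). Here a topological group,
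Hausdorff or not, is \emph{amenable} if each of its continuous affine actions on
a non-empty compact convex set has a fixed point. Equivalently, its bounded
right uniformly continuous functions carry a left invariant mean (\cite{gh}).
The group is \emph{skew-amenable} if they carry a right invariant mean.

Much less is known for topologies of uniform convergence. Alekseev, Schmidt, and
Thom (\cite{ast}) conjectured that $\cU(A)$ is norm amenable, and hence weakly
skew-amenable, when $A$ is separable, nuclear, and has the QTS property (a
tracial state on each nonzero quotient). They proved this for inductive limits
of one-dimensional noncommutative CW-complexes. Ozawa (\cite{ozawa}) then
studied uniform convergence over the space $T(A)$ of tracial states. For
$\tau\in T(A)$ and $X\subset T(A)$, let $\pi_\tau$ be the GNS representation and put
\[
\|a\|_\tau:=\tau(a^*a)^{1/2},\qquad \|a\|_X:=\sup_{\tau\in X}\|a\|_\tau .
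\]
Ozawa showed that $\cU(A)$ is amenable in the \emph{uniform $2$-norm}
$\|\cdot\|_{T(A)}$ in two cases: when $A$ has finitely many extremal traces and
each $\pi_\tau(A)''$ is hyperfinite, and when $A$ is simple, finite, nuclear,
and $\cZ$-stable (Theorems 1.2 and 4.3 in \cite{ozawa}). Our main result is that
hyperfiniteness alone suffices.

\begin{thm}\label{thm:1}
Let $A$ be a unital $\Cs$-algebra and let $X$ be a non-empty closed face of
$T(A)$, for instance $X=T(A)$. Then $\cU(A)$ is amenable in the
$\|\cdot\|_X$-topology if and only if $\pi_\tau(A)''$ is hyperfinite for every
$\tau\in X$.
\end{thm}

The theorem applies to every unital nuclear $\Cs$-algebra with a trace. By
Theorem~1.2 in \cite{tc}, it also says that a factorial tracially complete
$\Cs$-algebra is amenable if and only if its unitary group is. For von Neumann
algebras, one obtains amenability by approximating the unitary group by compact
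subgroups. In the present setting, approximation by finite-dimensional
subalgebras is an additional regularity property, equivalent in the amenable
type $\mathrm{II}_1$ case to uniform property $\Gamma$ (Theorem~B in \cite{tc};
see also \cite{regular}). Our proof does not use it.

The identity component $\cU_0(A)$ for the norm topology is treated by a
deformation argument. The remaining components need a different idea. It is
conjectured in Section~4.2 of \cite{ast} that $\cU(A)/\cU_0(A)$ is amenable for
nuclear $A$. We prove a tracial form of this for all $\Cs$-algebras. Write
$\rk_\tau(a)$ for the trace of the support projection of $\pi_\tau(a)$.

\begin{thm}\label{thm:2}
Let $A$ be a unital $\Cs$-algebra and let $\Gamma\subset\cU(A)$ be a subgroup
generated by $d$ elements. For every $g$ in the $n$-th derived subgroup
$\Gamma^{(n)}$ and every $\delta>0$, there is $u\in g\,\cU_0(A)$ such that
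\[
\rk_\tau(u-1)\le d\,(3/4)^n+\delta\quad\text{for all }\tau\in T(A).
\]
\end{thm}

The closest earlier results are the homotopy solvability and nilpotence of the
groups $\mathrm{U}(k)$ (\cite{zabrodsky,hopkins}), where the bounds depend on $k$.

For $A$ with the QTS property, amenability in the uniform $2$-norm implies weak
skew-amenability (Theorem~1.2 in \cite{ozawa}). Weak skew-amenability in turn
forces the QTS property and hyperfiniteness of every $\pi_\tau(A)''$
(\cite{ps} and Section~4.3 in \cite{ast}). Thus Theorem~\ref{thm:1} makes the
three conditions in Ozawa's theorem equivalent, and gives the following.

\begin{cor}
The unitary group of a unital $\Cs$-algebra $A$ is skew-amenable in the weak
topology if and only if $A$ has the QTS property and $\pi_\tau(A)''$ is
hyperfinite for every $\tau\in T(A)$.
\end{cor}

Section~\ref{sec:norm} records what follows for the norm topology. We do not
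decide the norm conjecture for general nuclear $\Cs$-algebras.

The difficulty in Theorem~\ref{thm:1} lies in an order of quantifiers. Convexity
gives random unitaries that, for each trace, are almost invariant with high
probability. We need almost invariance for all traces at once. We place such
unitaries on the Cayley tree of a free group and add a little noise, so that for
each trace the large errors are sparse along geodesics. The errors can then be
spread over nearby edges. Infinitesimally this is a linear problem, so its
solutions near different traces can be patched.

Several of the tools are borrowed. The Hahn--Banach argument on the trace
simplex is as in \cite{dix,tc}. Brownian motion was applied to amenability of
path and loop groups in \cite{mm,pestov}, and Lemma~\ref{lem:flow} is a discrete
form of the parallel coupling of Brownian motions in positive curvature. We also
use circumcenters in trees and Nelson's hypercontractivity (\cite{nelson}).

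\section{Proof of Theorem~\ref{thm:1}: cocycles on a tree}\label{sec:tree}
In this section $A$ is any unital $\Cs$-algebra and $X\subset T(A)$ is a
non-empty closed face. Random elements of $A$ are always assumed to be Borel
with separable range for the operator norm $\|\cdot\|$. Let $\IF$ be the free
group on a set $S$ with $d\geq1$ elements, and let $|x|$ be the word length. The
Cayley tree has edges $(x,sx)$ for $x\in\IF$ and $s\in S$, so $\IF$ acts on it
from the right. Let $\IF$ act on a probability space $(\Omega,\IP)$, preserving
the measure.

\begin{defn}
A \emph{cocycle} is a family $c=(c_s)_{s\in S}$ of random unitaries
$c_s\colon\Omega\to\cU(A)$. Its distance from the coboundaries is
\[
\alpha(c):=\inf_{y\colon\Omega\to\cU(A)}\ \max_{s\in S}\
\IE\|y(s\omega)-c_s(\omega)y(\omega)\|_X .
\]
Let $m=(m_s)_{s\in S}$ be random elements of $A$ with $\IE\|m_s\|^2<\infty$.
For $V\subset X$ and $x\in\IF$, let $\ell_V(x,\omega)$ be the sum of
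$\|m_s(w\omega)\|_V$ over the edges $(w,sw)$ lying on the geodesic between $1$
and $x$. We call $m$ \emph{$\theta$-sparse} if every $\tau\in X$ has a
neighborhood $V$ in $X$ such that
\begin{equation}\label{eq:sparse}
\IE\exp(\theta\,\ell_V(x,\omega))\le4^{|x|}\quad\text{for all }x\in\IF.
\end{equation}
\end{defn}

Clearly $|\alpha(c)-\alpha(c')|\le\max_s\IE\|c_s-c'_s\|_X$. Moreover
$\alpha(c^g)=\alpha(c)$ for every random unitary $g$, where
$c^g_s(\omega):=g(s\omega)c_s(\omega)g(\omega)^*$. For a random self-adjoint
element $u$, put
\[
\nabla_su(\omega):=c_s(\omega)^*u(s\omega)c_s(\omega)-u(\omega).
\]
From now on $\ve>0$ and $\theta$ are related by
\begin{equation}\label{eq:theta}
e^{\theta\ve}=(4d)^2 .
\end{equation}

\begin{lem}\label{lem:linear}
Let $c$ be a cocycle and let $m$ be self-adjoint and $\theta$-sparse. Then there
is $u\colon\Omega\to A_{\sa}$ with $\IE\|u\|<\infty$ and
$\IE\|m_s-\nabla_su\|_X\le4\ve$ for all $s\in S$.
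\end{lem}
\begin{proof}
\emph{Step 1: a local solution.} Let $V$ satisfy \eqref{eq:sparse}. We construct
$u$ with $\IE\|u\|<\infty$ and
\begin{equation}\label{eq:local}
\|m_s-\nabla_su\|_V\le3\ve\quad\text{almost surely, for all }s\in S.
\end{equation}
By \eqref{eq:sparse} and \eqref{eq:theta},
\[
\IE\sum_{x\in\IF}\exp\bigl(\theta(\ell_V(x,\omega)-2\ve|x|)\bigr)
\le\sum_{j\geq0}(2d)^j4^j(4d)^{-4j}\le2 .
\]
Hence, on an invariant conull set, $\ell_V(x,\omega)-2\ve|x|\to-\infty$ as
$|x|\to\infty$. The maximum $M(\omega)$ of this function of $x$ satisfies
$\IP(M\geq\ve j)\le2(4d)^{-2j}$.

Give the edge $(x,sx)$ the length $\|m_s(x\omega)\|_V+\ve$. This makes the
geometric realization of the Cayley tree a proper metric tree, with metric
$D_\omega$. For a vertex $x$ and a point $p$ of the tree, put
\[
F_x(p):=\sup_{w\in\IF}\bigl(D_\omega(p,w)-3\ve|wx^{-1}|\bigr).
\]
The terms tend to $-\infty$ as $|w|\to\infty$, so $F_x$ is locally a maximum of
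finitely many of them. Since $F_x(p)\geq D_\omega(p,x)$, the function $F_x$
attains its minimum at some point $\vp_\omega(x)$. We claim that
\begin{equation}\label{eq:growth}
F_x(p)\geq F_x(\vp_\omega(x))+D_\omega(p,\vp_\omega(x))\quad\text{for all }p.
\end{equation}
Indeed, for some $w$ that attains the supremum at $\vp_\omega(x)$, the point
$\vp_\omega(x)$ lies on the segment $[p,w]$. Otherwise a small move from
$\vp_\omega(x)$ toward $p$ would decrease $F_x$. The term of this $w$ gives
\eqref{eq:growth}.

In particular the minimizer is unique. It is therefore measurable in $\omega$
and satisfies $\vp_\omega(s)=\vp_{s\omega}(1)s$. Apply \eqref{eq:growth} to
$(x,p)=(1,\vp_\omega(s))$ and to $(x,p)=(s,\vp_\omega(1))$, and add. As
$|F_1-F_s|\le3\ve$, we get
\begin{equation}\label{eq:lip}
D_\omega(\vp_\omega(1),\vp_\omega(s))\le3\ve .
\end{equation}

Extend $c$ to $\IF$ by the rule $c_{xw}(\omega)=c_x(w\omega)c_w(\omega)$. Let
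$f_\omega$ be the map from the tree to $A_{\sa}$ that is affine on edges and
satisfies
\[
f_\omega(1)=0,\qquad
f_\omega(sx)-f_\omega(x)=c_x(\omega)^*m_s(x\omega)c_x(\omega).
\]
It is $1$-Lipschitz from $D_\omega$ to $\|\cdot\|_V$. Comparing increments shows
that $f_\omega(ps)=m_s(\omega)+c_s(\omega)^*f_{s\omega}(p)c_s(\omega)$.
Thus $u(\omega):=-f_\omega(\vp_\omega(1))$ satisfies
\[
m_s(\omega)-\nabla_su(\omega)=f_\omega(\vp_\omega(s))-f_\omega(\vp_\omega(1)),
\]
and \eqref{eq:local} follows from \eqref{eq:lip}.

For integrability, note that
$D_\omega(1,\vp_\omega(1))\le F_1(\vp_\omega(1))\le F_1(1)=M(\omega)$.
So an edge at graph distance $j$ from $1$ contributes to $u(\omega)$ only if
$M(\omega)\geq\ve j$. There are at most $(2d)^{j+1}$ such edges, and the
Cauchy--Schwarz inequality gives
\[
\IE\|u\|\le\sum_{j\geq0}(2d)^{j+1}\sqrt2\,(4d)^{-j}\max_s(\IE\|m_s\|^2)^{1/2}<\infty .
\]

\emph{Step 2: patching.} Cover $X$ by open sets $V_1,\ldots,V_J$ that satisfy
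\eqref{eq:sparse}, and take the corresponding $u_1,\ldots,u_J$ from Step 1.
After discarding a null set, \eqref{eq:local} holds everywhere for each $j$. For a
tuple $a=(a_1,\ldots,a_J)$ of positive contractions in $A$, put
\[
u^a:=\tfrac12\sum_j(a_ju_j+u_ja_j),\qquad b_s^a:=m_s-\nabla_su^a .
\]
The element $b_s^a(\omega)$ is a function of the separably valued tuple
$(c_s(\omega),m_s(\omega),u_j(\omega),u_j(s\omega))_{s,j}$, and these functions
are equicontinuous as $a$ varies. Also, the $\|b_s^a\|$ have a common integrable
bound. Hence there are points $\omega_1,\ldots,\omega_L$ such that
\[
\IE\|b_s^a\|_X\le\max_l\|b_s^a(\omega_l)\|_X+\ve/2\quad\text{for all $a$ and $s$.}
\]
It remains to find $a$ with $\max_{s,l}\|b_s^a(\omega_l)\|_X<7\ve/2$.

Suppose there is none. The quantity $\|b_s^a(\omega_l)\|_\tau^2$ is convex in
$a$, and continuous and affine in $\tau$. The Hahn--Banach theorem therefore gives
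a probability vector $(\lambda_{s,l})$ and traces $\tau_{s,l}\in X$ such that
\begin{equation}\label{eq:hb}
\sum_{s,l}\lambda_{s,l}\|b_s^a(\omega_l)\|_{\tau_{s,l}}^2\geq(7\ve/2)^2
\quad\text{for all }a.
\end{equation}
Let $\tau$ be the average of the $\tau_{s,l}$, so that they are all normal on
$\pi_\tau(A)''$. Let $E$ be the center-valued trace of $\pi_\tau(A)''$. If $z$ is
a nonzero central projection, then $\tau(z\,\cdot\,)/\tau(z)\in X$, because $X$ is
a face. If $\chi$ is a character of the center, then
$\tau_\chi:=\chi\circ E\circ\pi_\tau$ is a limit of such traces, so
$\tau_\chi\in X$.

The map $\chi\mapsto\tau_\chi$ is continuous on a totally disconnected compact
space. Thus there are central projections $z_1,\ldots,z_J$ with sum $1$ such that
$\chi(z_j)=1$ implies $\tau_\chi\in V_j$. By Kaplansky's density theorem, we may
let $\pi_\tau(a_j)\to z_j$ strongly. Then $\pi_\tau(b_s^a(\omega_l))$ converges
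strongly to
\[
b:=\sum_jz_j\pi_\tau\bigl(m_s(\omega_l)-\nabla_su_j(\omega_l)\bigr).
\]
By \eqref{eq:local}, one has $E(b^*b)\le(3\ve)^2$. This contradicts \eqref{eq:hb}.
\end{proof}

\begin{lem}\label{lem:path}
Let $(c^r)_{r\in[0,1]}$ be cocycles such that each $r\mapsto c_s^r(\omega)$ is
continuously differentiable, with derivative $\dot c^r_s(\omega)$. Assume that
$\IE\sup_r\|\dot c_s^r\|^2<\infty$ and that $\dot c^r$ is $\theta$-sparse for
every $r$. Then $\alpha(c^1)\le\alpha(c^0)+4\ve$.
\end{lem}
\begin{proof}
Fix $r<1$. The family $m_s:=-\ri(c_s^r)^*\dot c_s^r$ is self-adjoint and
$\theta$-sparse. Take $u$ from Lemma~\ref{lem:linear} for $c^r$ and $m$, and put
$g_\delta:=e^{\ri\delta u}$. The derivative of $(c^r)_s^{g_\delta}$ at $\delta=0$
is $\ri c_s^r\nabla_su$. By dominated convergence,
\[
\lim_{\delta\downarrow0}\delta^{-1}\IE\|c_s^{r+\delta}-(c^r)_s^{g_\delta}\|_X
=\IE\|m_s-\nabla_su\|_X\le4\ve .
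\]
Since $\alpha((c^r)^{g_\delta})=\alpha(c^r)$, the Lipschitz function
$r\mapsto\alpha(c^r)$ has upper right derivative at most $4\ve$ at every $r<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}: Gaussian unitaries}\label{sec:gauss}
Until the final proof of this section, we assume that $\pi_\tau(A)''$ is
hyperfinite for every $\tau\in X$. That is, its finite subsets are
$\|\cdot\|_\tau$-approximately contained in finite-dimensional unital
$*$-subalgebras. Put
\[
A_0:=\{k\in A_{\sa}:\tau(k)=0\text{ for all }\tau\in T(A)\}.
\]
Every bounded tracial functional is a linear combination of tracial states, so
$A_0$ lies in the norm closed span of the commutators $[a,b]=ab-ba$.

\begin{lem}\label{lem:diag}
Let $(Z_s)_{s\in S}$ be random contractions in $A_0$ and let $\eta>0$. There are
a linear map $H\colon\IR^N\to A_{\sa}$ and a linear map $L$ from $A_{\sa}$ to
the real skew-symmetric $N\times N$ matrices, with $\|L(z)\|\le2\|z\|$, such that
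the following holds. Let $\xi\in\IR^N$ be a standard Gaussian vector independent
of the $Z_s$, and put $\Delta(a):=\IE[H(\xi)aH(\xi)]$ for $a\in A$. Then, for
every $\tau\in X$,
\begin{equation}\label{eq:diag}
\|\Delta(1)-1\|_\tau^2+\sum_s\IE\|\Delta(Z_s)\|_\tau^2
+\sum_s\IE\|H(L(Z_s)\xi)-\ri[Z_s,H(\xi)]\|_\tau^2<\eta^2 .
\end{equation}
\end{lem}
\begin{proof}
The left side of \eqref{eq:diag} is a continuous affine function of $\tau$. Given
pairs $(H_l,L_l)$ and a probability vector $(\lambda_l)$, form the pair
$H(\xi)=\sum_l\lambda_l^{1/2}H_l(\xi_l)$ and $L=\bigoplus_lL_l$. Its function is
at most the corresponding convex combination of the functions of the
$(H_l,L_l)$. By the Hahn--Banach theorem, it thus suffices to treat one
$\tau\in X$. By Kaplansky's density theorem, we may then allow $H$ to take values
in $\pi_\tau(A)''$. We suppress $\pi_\tau$.

Let $B=\bigoplus_lM_{n_l}(\mathbb C)$ be a unital $*$-subalgebra of
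$\pi_\tau(A)''$, with trace-preserving conditional expectation $E_B$. Give
$B_{\sa}$ the inner product $\sum_ln_l\operatorname{Tr}(a_lb_l)$, and let
$H\colon\IR^N\to B_{\sa}$ be a surjective linear isometry. Define $L$ by
$H(L(z)\xi)=\ri[E_B(z),H(\xi)]$. Then $L(z)$ is skew-symmetric and
$\|L(z)\|\le2\|z\|$. A computation with matrix units gives
$\Delta(a)=\int_{\cU(B)}waw^*\,dw$.

So the first term of \eqref{eq:diag} vanishes, and the last is at most
$4\sum_s\IE\|Z_s-E_B(Z_s)\|_\tau^2$. Moreover, $\Delta$ is a
$\|\cdot\|_\tau$-contraction that vanishes on $[b,a]$ whenever $b\in B$. Choose a
separable $\Cs$-subalgebra $A_1\subset A$ such that the ranges of the $Z_s$ lie
in the closed span of the commutators of $A_1$. Let $B$ run through a sequence
along which $\|a-E_B(a)\|_\tau\to0$ for all $a\in A_1$. Then both sums tend to
$0$ by bounded convergence.
\end{proof}

Write $\|a\|_{4,\tau}:=\tau(|a|^4)^{1/4}$. Wick's formula and the Cauchy--Schwarz
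inequality give $\IE\tau(H(\xi)^4)\le3\tau(\Delta(1)^2)$. Hence, if $\eta\le1$,
\begin{equation}\label{eq:moments}
\IE\|H(\xi)\|_\tau^2\le2\quad\text{and}\quad
\IE\|H(\xi)\|_{4,\tau}^4\le12\quad\text{for all }\tau\in X.
\end{equation}
We need two standard Gaussian estimates. First, by the equivalence of Gaussian
moments (Section~3.1 in \cite{lt}), there is a universal constant $\kappa>0$ such
that \eqref{eq:moments} implies
\begin{equation}\label{eq:fernique}
\IE\exp(\kappa\|H(\xi)\|_{4,\tau}^2)\le2 .
\end{equation}
Second, let $g_1,\ldots,g_n$ be an adapted sequence in a real Hilbert space.
Suppose that, given the past, each $g_j$ is a finite-dimensional centered
Gaussian vector with second moment at most $v$. Then
\begin{equation}\label{eq:mart}
\IE\exp\bigl(\lambda\|g_1+\cdots+g_n\|\bigr)\le2\exp(\lambda^2nv/2)
\quad\text{for }\lambda\geq0.
\end{equation}
Indeed, the Hessian of $f(x):=\cosh(\lambda\|x\|)$ is at most $\lambda^2f(x)$.
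Differentiating $r\mapsto\IE f(x+\sqrt r\,g)$ shows that
$\IE f(x+g)\le e^{\lambda^2v/2}f(x)$ for a centered Gaussian $g$ with second
moment at most $v$, and one iterates.

\begin{defn}
Let $T>0$. A \emph{Gaussian product of duration $T$} is a map
\[
Y\colon\Xi:=\IR^{N_1}\oplus\cdots\oplus\IR^{N_n}\to\cU(A),\qquad
Y(\xi)=B_1\cdots B_n,\quad B_j=e^{\ri tH_j(\xi_j)},
\]
where $t=(T/n)^{1/2}$ and the linear maps $H_j\colon\IR^{N_j}\to A_{\sa}$ satisfy
\eqref{eq:moments}. We equip $\Xi$ with the standard Gaussian measure $\gamma$.
\end{defn}

Put $W_j:=B_1\cdots B_j$ and $P_h(a):=\int_0^1e^{\ri rh}ae^{-\ri rh}\,dr$. The
derivative of $Y$ at $\xi$ in the direction $\xi'$ is given by
\begin{equation}\label{eq:der}
Y'(\xi)[\xi']\,Y(\xi)^*=\ri t\sum_{j=1}^nW_{j-1}P_{tH_j(\xi_j)}(H_j(\xi_j'))W_{j-1}^* .
\end{equation}
In the next lemma, it is essential that $T$ does not depend on $p$.

\begin{lem}\label{lem:flow}
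Let $(k_s)_{s\in S}$ be contractions in $A_0$, let $T:=8\theta^2$, and let
$1\le p<\infty$. There are a Gaussian product $Y$ of duration $T$ and smooth flows
$(\Phi_s^r)_{r\in\IR}$ on $\Xi$, preserving $\gamma$ and the Euclidean norm, such that
\[
R_s(\xi):=\frac{d}{dr}\Big|_{r=0}Y(\Phi_s^r\xi)-\ri k_sY(\xi)
\]
satisfies $\|R_s(\xi)\|=O(1+|\xi|)$ and
$\|\exp(\theta\|R_s\|_\tau)\|_{L^p(\gamma)}\le3$ for all $\tau\in X$ and $s\in S$.
\end{lem}
\begin{proof}
We will take $n$ large and then $\eta\in(0,1]$ small. Put $z_{s,0}:=k_s$. Once
$z_{s,j-1}$ is defined as a function of $\xi_1,\ldots,\xi_{j-1}$, take $(H_j,L_j)$
and $\Delta_j$ from Lemma~\ref{lem:diag} for $(z_{s,j-1})_s$ and $\eta$, and put
\[
z_{s,j}:=\tfrac12(z_{s,j-1}+B_j^*z_{s,j-1}B_j).
\]
This is again a random contraction in $A_0$. We now fix $s$ and drop it from the
notation. Let $\Phi^r$ be the flow of the smooth vector field
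\[
\dot\xi_j=\tfrac12L_j(z_{j-1})\xi_j\qquad(1\le j\le n).
\]
It preserves each $|\xi_j|$. It is divergence free, because $z_{j-1}$ does not
depend on $\xi_j$. So it is complete and preserves $\gamma$.

The identity $z_{j-1}B_j=\frac12[z_{j-1},B_j]+B_jz_j$ gives
\[
kY=\tfrac12\sum_jW_{j-1}[z_{j-1},B_j]B_{j+1}\cdots B_n+Yz_n .
\]
Here $\ri[z_{j-1},B_j]$ is the derivative of $h\mapsto e^{\ri th}$ at
$H_j(\xi_j)$ in the direction $\ri[z_{j-1},H_j(\xi_j)]$. Comparing with
\eqref{eq:der}, we obtain $\|R\|_\tau\le\|z_n\|_\tau+G$, where
\[
G:=\frac t2\sum_j\|e_j\|_\tau,\qquad
e_j:=H_j(L_j(z_{j-1})\xi_j)-\ri[z_{j-1},H_j(\xi_j)].
\]
The same inequality holds in the operator norm, which gives the growth bound.
All estimates below are uniform in $\tau\in X$.

We first estimate $z_n$. By the parallelogram law,
\[
\delta_j:=\|z_{j-1}\|_\tau^2-\|z_j\|_\tau^2=\tfrac14\|[B_j,z_{j-1}]\|_\tau^2 .
\]
Thus $\|z_j\|_\tau$ decreases and $\sum_j\delta_j\le1$. Write $h:=H_j(\xi_j)$ and
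$z:=z_{j-1}$, and let $\IE_j$ denote integration over $\xi_j$. Since
$\delta_j\le t^2\|h\|_\tau^2$, we have $\IE\delta_j^2\le12t^4$. Taylor's formula
gives $t\|[h,z]\|_\tau\le\|[B_j,z]\|_\tau+t^2\|h^2\|_\tau$, while
\[
\IE_j\|[h,z]\|_\tau^2=2\tau(\Delta_j(1)z^2)-2\tau(z\Delta_j(z))
\geq2\bigl(\|z\|_\tau^2-\eta-\|\Delta_j(z)\|_\tau\bigr).
\]
Therefore
\[
\IE_j\delta_j\geq\frac{t^2}4\bigl(\|z_{j-1}\|_\tau^2-\eta-\|\Delta_j(z_{j-1})\|_\tau\bigr)-3t^4 .
\]
The sum $\sum_j(\IE_j\delta_j-\delta_j)$ of martingale differences has second
moment at most $12T^2/n$. Also $\IE\|\Delta_j(z_{j-1})\|_\tau\le\eta$. Summing
over $j$, we find
\[
\|z_n\|_\tau^2\le\frac4T+Q=\frac1{2\theta^2}+Q,\quad\text{where }\
\IE|Q|\le\frac{14}{\sqrt n}+2\eta+\frac{12T}n .
\]
So $\theta\|z_n\|_\tau\le1$ with probability tending to $1$ as $n\to\infty$ and
$\eta\to0$. Since $\|z_n\|_\tau\le1$ always, we can fix $n$ such that
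$\|\exp(\theta\|z_n\|_\tau)\|_{L^{2p}}\le2.9$ for all small $\eta$.

Next, $(\IE G^2)^{1/2}\le nt\eta/2$ by \eqref{eq:diag}. Given
$\xi_1,\ldots,\xi_{j-1}$, the vector $e_j$ is centered Gaussian with second
moment at most $32$. Applying \eqref{eq:mart} to each $e_j$ separately gives
$\IE e^{\lambda G}\le2^ne^{4\lambda^2T}$, a bound independent of $\eta$. Hence
\[
\IE e^{\lambda G}\le1+\lambda(\IE G^2)^{1/2}(\IE e^{2\lambda G})^{1/2}\to1
\quad\text{as }\eta\to0.
\]
Take $\lambda=2p\theta$ and apply H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:noise}
Given $\theta$ and $T$, there is $\sigma\in(0,1]$ such that the following holds
with $p:=8/\sin^2\sigma$. Let $Y$ be any Gaussian product of duration $T$, and
let $\zeta,\xi\in\Xi$ be independent standard Gaussian vectors. For every
$\beta\in[0,\sigma]$ and $\tau\in X$, the random variable
\[
w:=\exp\Bigl(\theta\sigma\Bigl\|\frac d{d\beta}Y(\zeta\cos\beta+\xi\sin\beta)\Bigr\|_\tau\Bigr)
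\]
satisfies $\|\IE[w^2\mid\zeta]^{1/2}\|_{L^p}\le3$.
\end{lem}
\begin{proof}
The vector $\psi:=\zeta\cos\beta+\xi\sin\beta$ is standard Gaussian, and
$d\psi/d\beta=(\xi-\psi\sin\beta)/\cos\beta$. Evaluate the $W_j$ at $\psi$ and put
\begin{align*}
V_1&:=t\sum_jW_{j-1}H_j(\psi_j)W_{j-1}^*,\\
V_2&:=t\sum_jW_{j-1}P_{tH_j(\zeta_j)\cos\beta}(H_j(\xi_j))W_{j-1}^*.
\end{align*}
Duhamel's formula and H\"older's inequality give
$\|P_h(a)-P_{h'}(a)\|_\tau\le\|h-h'\|_{4,\tau}\|a\|_{4,\tau}$. Since
$\cos\beta\geq1/2$ and $\sin\beta\le\sigma$, formula \eqref{eq:der} yields
$w\le w_1w_2w_3$, where
\[
w_1:=e^{2\theta\sigma^2\|V_1\|_\tau},\quad
w_2:=e^{2\theta\sigma\|V_2\|_\tau},\quad
w_3:=\exp\Bigl(\frac{2\theta\sigma^2T}n\sum_j\|H_j(\xi_j)\|_{4,\tau}^2\Bigr).
\]
The unitary $W_{j-1}$ involves only the first $j-1$ blocks of $\psi$. So
\eqref{eq:mart} applies with $v=2t^2$ to $V_1$, and to $V_2$ conditionally on
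$\zeta$. As $p\geq6$ and $p\sigma^2\le12$, we get
\[
\|w_1\|_{L^p}\le2^{1/p}e^{4\theta^2\sigma^4pT}\le2^{1/6}e^{48\theta^2\sigma^2T},
\qquad\IE[w_2^6\mid\zeta]\le2e^{144\theta^2\sigma^2T}.
\]
If $12\theta\sigma^2T\le\kappa$, then $\IE[w_3^6\mid\zeta]\le2$ by convexity and
\eqref{eq:fernique}. The conditional H\"older and Jensen inequalities now bound
the norm in question by $\sqrt2\,e^{72\theta^2\sigma^2T}$. This is at most $3$
for small $\sigma$.
\end{proof}

\begin{prop}\label{prop}
Let $(k_s)_{s\in S}$ be contractions in $A_0$ and let $\ve>0$. There are a
probability measure preserving action of $\IF$ on a space $\Omega$ and a random
unitary $y\colon\Omega\to\cU(A)$ such that
$\IE\|y(s\omega)-e^{\ri k_s}y(\omega)\|_X<9\ve$ for all $s\in S$.
\end{prop}
\begin{proof}
Define $\theta$ by \eqref{eq:theta} and put $T:=8\theta^2$. Take $\sigma$ and $p$
from Lemma~\ref{lem:noise}, and then $Y$ and $\Phi_s^r$ from Lemma~\ref{lem:flow}.
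Let $(\zeta,\zeta')$ be a pair of standard Gaussian vectors in $\Xi$ with
correlation $\cos\sigma$. That is, $\zeta'=\zeta\cos\sigma+\xi\sin\sigma$ with
$\xi$ standard Gaussian and independent of $\zeta$. The law of this pair is
symmetric.

On $\Omega:=\Xi^{\IF}$ consider the Markov chain indexed by the Cayley tree in
which every $(\Phi_s^1\omega_x,\omega_{sx})$ has the law of $(\zeta,\zeta')$. All
vertex marginals equal $\gamma$, so the law of the chain does not depend on the
choice of a root. It is therefore invariant under the action
$(x\omega)_w:=\omega_{wx}$.

For a non-negative function $w$ of $(\zeta,\zeta')$, put
\[
N(w):=\max\bigl\{\|\IE[w^2\mid\zeta]^{1/2}\|_{L^p},\
\|\IE[w^2\mid\zeta']^{1/2}\|_{L^p}\bigr\}.
\]
Nelson's theorem (\cite{nelson}) states that
$\|\IE[f(\zeta')\mid\zeta]\|_{L^q}\le\|f\|_{L^2(\gamma)}$ for
$q=1+1/\cos^2\sigma$. Our choice of $p$ ensures $1/p+1/(2q)\le1/4$. Hence, for
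$f\geq0$,
\begin{align*}
\|\IE[wf(\zeta')\mid\zeta]\|_{L^4}
&\le\|\IE[w^2\mid\zeta]^{1/2}\|_{L^p}\,\|\IE[f(\zeta')^2\mid\zeta]^{1/2}\|_{L^{2q}}\\
&\le N(w)\|f\|_{L^4(\gamma)} .
\end{align*}
The same holds with $\zeta$ and $\zeta'$ interchanged. Since the $\Phi_s^1$
preserve $\gamma$, the Markov property allows us to iterate this along a
geodesic. For any non-negative functions $w_s$, we obtain
\begin{equation}\label{eq:transfer}
\IE\prod w_s(\Phi_s^1\omega_{x'},\omega_{sx'})\le\max_sN(w_s)^{|x|},
\end{equation}
where the product is over the edges $(x',sx')$ between $1$ and $x$.

For each $s$, write $\zeta:=\Phi_s^1\omega_1$ and $\zeta':=\omega_s$. For
$r\in[0,1]$ put
\[
\zeta_r:=\frac{\sin((1-r)\sigma)\zeta+\sin(r\sigma)\zeta'}{\sin\sigma}
=\zeta\cos(r\sigma)+\xi\sin(r\sigma).
\]
Consider the two paths of cocycles
\[
a_s^r(\omega):=Y(\Phi_s^r\omega_1)^*e^{\ri rk_s}Y(\omega_1),\qquad
b_s^r(\omega):=Y(\zeta_r)^*e^{\ri k_s}Y(\omega_1).
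\]
We have $a^0=1$ and $a^1=b^0$. Moreover $b^1=v^g$, where $v$ is the constant
cocycle $(e^{\ri k_s})_s$ and $g(\omega):=Y(\omega_1)^*$. If Lemma~\ref{lem:path}
applies to both paths, then $\alpha(v)\le8\ve$, as required.

Let $m$ be $\dot a^r$ or $\dot b^r$. Then $m_s$ is a continuous function of
$(\zeta,\zeta')$, and $\|m_s\|=O(1+|\zeta|+|\zeta'|)$ uniformly in $r$. We claim
that
\[
N(\exp(\theta\|m_s\|_\tau))\le3\quad\text{for every }\tau\in X.
\]
For $\dot a^r$, one has $\|m_s\|_\tau=\|R_s(\Phi_s^r\omega_1)\|_\tau$, and the
claim follows from Lemma~\ref{lem:flow} and Jensen's inequality. For $\dot b^r$,
apply Lemma~\ref{lem:noise} with $\beta=r\sigma$ to condition on $\zeta$. By
symmetry, the same lemma with $\beta=(1-r)\sigma$ handles conditioning on $\zeta'$.

The $m_s$ take values in a separable subalgebra. So $\tau$ has a decreasing
sequence of neighborhoods $V_l$ in $X$ with $\|m_s\|_{V_l}\to\|m_s\|_\tau$
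pointwise. By dominated convergence, some $V=V_l$ satisfies
$N(\exp(\theta\|m_s\|_V))\le4$ for all $s$. Now \eqref{eq:transfer} gives
\eqref{eq:sparse}, so $m$ is $\theta$-sparse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The `only if' part is known. For $\tau\in X$, the homomorphism
$\cU(A)\to\cU(\pi_\tau(A)'')$ is continuous with dense image for
$\|\cdot\|_\tau$. So the target is amenable, and $\pi_\tau(A)''$ is hyperfinite
(\cite{delaharpe,connes,elliott}; see Proposition~4.4 in \cite{ast}).

Conversely, assume hyperfiniteness. Let $(\cU(A),\|\cdot\|_X)$ act continuously
and affinely on a non-empty compact convex set $K$. By compactness, every
continuous affine function $f$ on $K$ satisfies
\begin{equation}\label{eq:uc}
\sup_{x\in K}|f(ux)-f(u'x)|\to0\quad\text{as }\|u-u'\|_X\to0.
\end{equation}
We find a fixed point in three steps.

First, take finitely many contractions $k_s\in A_0$, a point $x\in K$, and $y$ as
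in Proposition~\ref{prop}. The barycenter $x_\ve$ of $y(\omega)x$ satisfies
\[
f(e^{\ri k_s}x_\ve)-f(x_\ve)
=\IE\bigl[f(e^{\ri k_s}y(\omega)x)-f(y(s\omega)x)\bigr].
\]
This tends to $0$ with $\ve$, by \eqref{eq:uc}. So every limit point of the
$x_\ve$ is fixed by the $e^{\ri k_s}$. By compactness, the set $K_0$ of points
fixed by all $e^{\ri k}$, $k\in A_0$, is non-empty. It is compact, convex, and
$\cU(A)$-invariant.

Second, let $h\in A_{\sa}$ and $u\in\cU(A)$. Then $k:=uhu^*-h\in A_0$, and
\[
ue^{\ri h}u^*=\lim_{l\to\infty}(e^{\ri k/l}e^{\ri h/l})^l
\]
in norm. So $ue^{\ri h}u^*$ and $e^{\ri h}$ act in the same way on $K_0$. Hence
$\cU_0(A)$ acts on $K_0$ by commuting maps. By the Markov--Kakutani theorem, the
set $K_1$ of its fixed points is non-empty. This set is again compact, convex,
and $\cU(A)$-invariant.

Third, let $\Gamma\subset\cU(A)$ be generated by $d$ elements, and let $x\in K_1$.
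Choose a set-theoretic section $\iota\colon\Gamma/\Gamma^{(n)}\to\Gamma$. Let $x_n$
be the barycenter of $q\mapsto\iota(q)x$ for a left invariant mean on the solvable
group $\Gamma/\Gamma^{(n)}$. For $g\in\Gamma$, we have
$g\iota(q)\in\Gamma^{(n)}\iota(gq)$. By Theorem~\ref{thm:2}, whose proof below is
independent of this section, each element of $\Gamma^{(n)}$ acts on $K_1$ in the
same way as a unitary $u$ with
\[
\|u-1\|_X^2\le4\sup_\tau\rk_\tau(u-1)\le5d\,(3/4)^n .
\]
By \eqref{eq:uc}, $f(gx_n)-f(x_n)\to0$ for every $f$. Thus every limit point of
$(x_n)$ is fixed by $\Gamma$. Compactness gives a point fixed by $\cU(A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}
In a finite von Neumann algebra with a faithful normal tracial state $\tau$, let
$\rk(a)$ be the trace of the support of $a$. This function is subadditive and is
unchanged by multiplication by unitaries. For unitaries $a$ and $b$, the obvious
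bound for $\rk(aba^*b^*-1)$ is $2\min\{\rk(a-1),\rk(b-1)\}$. The proof rests on
lowering the factor $2$ by a homotopy.

\begin{lem}\label{lem:comm}
Let $a$ and $b$ be unitaries, and let $q$ be the projection onto the kernel of
$aba^*b^*-\ri$. Then $\tau(q)\le\frac32\min\{\rk(a-1),\rk(b-1)\}$.
\end{lem}
\begin{proof}
Put $a':=bab^*$ and $r:=\rk(a-1)$. Let $e$ be the join of the supports of $a-1$
and $a'-1$. Both $a$ and $a'$ commute with $e$ and are the identity on $1-e$.
In particular $q\le e$. Since $a$ and $a'$ are conjugate, the
$\lambda$-eigenprojections of their restrictions to $e$ have the same trace
\[
n(\lambda):=\tau(e)-\rk((a-\lambda)e)=\tau(e)-\rk((a'-\lambda)e).
\]
The element $(a-\ri a')e=(aba^*b^*-\ri)ea'$ has rank $\tau(e)-\tau(q)$. Hence
$|n(\ri\lambda)-n(\lambda)|\le\tau(e)-\tau(q)$ for all $\lambda$. As
$n(1)=\tau(e)-r$, we get $n(\pm\ri)\geq\tau(q)-r$. Therefore
\[
r\geq n(\ri)+n(-\ri)\geq2(\tau(q)-r),
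\]
which is the bound in terms of $a$. For the bound in terms of $b$, note that $q$
also projects onto the kernel of $bab^*a^*+\ri$, and argue with $-\ri$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For a non-degenerate closed arc $I\subset\IT$, choose a continuous map
$f_I\colon\IT\to\IT$ of degree one that equals $1$ outside $I$. For $u\in\cU(A)$,
let $\mu_{u,\tau}$ be its spectral distribution with respect to $\tau$. Then
\begin{equation}\label{eq:cut}
f_I(u)\in u\,\cU_0(A)\quad\text{and}\quad\rk_\tau(f_I(u)-1)\le\mu_{u,\tau}(I).
\end{equation}

We claim that for all $a,b\in\cU(A)$ and $\delta>0$, there is
$u\in aba^*b^*\cU_0(A)$ such that
\begin{equation}\label{eq:34}
\rk_\tau(u-1)\le\tfrac34\bigl(\rk_\tau(a-1)+\rk_\tau(b-1)\bigr)+\delta
\quad\text{for all }\tau\in T(A).
\end{equation}
Put $c:=aba^*b^*$, and let the closed arcs $I_l$ decrease to $\{\ri\}$. As
functions of $\tau$, the ranks are lower semicontinuous and $\mu_{c,\tau}(I_l)$
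is upper semicontinuous. So the decreasing sets
\[
\bigl\{\tau\in T(A):\mu_{c,\tau}(I_l)\geq
\tfrac34(\rk_\tau(a-1)+\rk_\tau(b-1))+\delta\bigr\}
\]
are compact. Their intersection is empty by Lemma~\ref{lem:comm}. Hence one of
them is empty, and $u:=f_{I_l}(c)$ satisfies \eqref{eq:34} for that $l$.

Let $v_1,\ldots,v_d$ generate $\Gamma$. Let $G_n$ be the set of those
$g\in\Gamma$ that admit a finite list $s_1,\ldots,s_m\in\{1,\ldots,d\}$,
possibly with repetitions, with the following property. For every choice of
$u_l\in v_{s_l}\cU_0(A)$ and every $\delta>0$, there is $u\in g\,\cU_0(A)$ with
\[
\rk_\tau(u-1)\le(3/4)^n\sum_{l=1}^m\rk_\tau(u_l-1)+\delta
\quad\text{for all }\tau\in T(A).
\]
One has $\rk_\tau(uu'-1)\le\rk_\tau(u-1)+\rk_\tau(u'-1)$ and
$\rk_\tau(u^*-1)=\rk_\tau(u-1)$. Concatenating lists therefore shows that $G_n$
is a subgroup, and in particular $G_0=\Gamma$. Concatenating lists and applying
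\eqref{eq:34} shows that commutators of elements of $G_n$ lie in $G_{n+1}$.
Thus $\Gamma^{(n)}\subset G_n$.

Given $g\in\Gamma^{(n)}$ and its list, choose pairwise disjoint closed arcs
$I_1,\ldots,I_m$ and put $u_l:=f_{I_l}(v_{s_l})$. However long the list is,
\eqref{eq:cut} gives
\[
\sum_l\rk_\tau(u_l-1)\le\sum_{s=1}^d\ \sum_{l:\,s_l=s}\mu_{v_s,\tau}(I_l)\le d
\]
for every $\tau\in T(A)$. This proves the theorem.
\end{proof}

\section{A consequence for the norm topology}\label{sec:norm}
A $\Cs$-algebra is \emph{locally subhomogeneous} if each finite subset is
approximately contained in a $\Cs$-subalgebra whose irreducible representations
have bounded dimension.

\begin{cor}
The unitary group of a unital locally subhomogeneous $\Cs$-algebra is amenable in
the norm topology.
\end{cor}
\begin{proof}
If the irreducible representations of a unital $\Cs$-algebra $B$ have dimension at
most $n$, then $\|b\|_{T(B)}\le\|b\|\le n^{1/2}\|b\|_{T(B)}$. As $B$ is nuclear,
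Theorem~\ref{thm:1} shows that $\cU(B)$ is norm amenable. In general, any finitely
many unitaries are arbitrarily close to unitaries of such a unital subalgebra $B$.
In a continuous affine action on a compact convex set, a limit point of the
corresponding $\cU(B)$-fixed points is fixed by the whole group.
\end{proof}

This covers the group $C(K,\mathrm{U}(n))$ for every compact Hausdorff space $K$.
Its amenability is a case of a question of Carey and Grundling (\cite{cg}), which
was answered for paths and loops in \cite{mm,pestov}. The corollary also covers
two cases left open in Section~4.1 of \cite{ast}. One is
$\Cs(\IZ^2\times\mathrm{Sym}(3))$. The other is the class of unital simple
separable finite nuclear $\cZ$-stable $\Cs$-algebras satisfying the UCT, with no
restriction on $K_0$. As recalled there, these are inductive limits of
subhomogeneous algebras by the classification theorem.

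\end{document}
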